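\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=*}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Rigidity of the basin of infinity of wild polynomials}
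\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a polynomial over $\Cp$ with a periodic closed disk on which the return map has inseparable reduction. We prove that every analytic conjugacy between the basin of infinity of $f$ and that of another polynomial is affine, unless both are power or Chebyshev maps or the return map is of Lubin--Tate type. Apart from these exceptions, $f$ is thus determined by its escaping orbits, in contrast with the complex and tame cases. As an application, we classify the basins of infinity of $z^d-c$ for $p\mid d$ and $|c|\le1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $p$ be a prime number, and let $\OO$, $\mathfrak m$, and $k$ be the valuation ring, maximal ideal, and residue field of $\Cp$. The \textbf{basin of infinity} of a polynomial $f\in\Cp[z]$ of degree $d\ge2$ is
\[
B(f)=\{z\in\Cp: f^{\circ n}(z)\to\infty\}.
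\]
If $f$ is monic, its \textbf{B\"ottcher coordinate} is the unique series $\phi_f=z+O(1)\in\Cp((1/z))$ with $\phi_f\circ f=\phi_f^d$. It converges for large $|z|$, so any two polynomials of degree $d$ are conjugate near $\infty$. We ask when they are conjugate on their whole basins. An \textbf{analytic conjugacy} is a bijection $h:B(f)\to B(g)$ such that $h$ and $h^{-1}$ are rigid analytic and $h\circ f=g\circ h$.

Over $\mathbb C$, all polynomials of degree $d$ with connected Julia set have conjugate basins, and DeMarco and Pilgrim \cite{DP11} proved that the polynomials with a given basin always form a connected subset of moduli space. Over $\Cp$ with $p\nmid d$, all monic $f\in\OO[z]$ of degree $d$ have conjugate basins, because $\phi_f$ has integral coefficients (see Ingram \cite{Ing13}). Kiwi and Nie \cite{KN22} gave a conjugacy criterion for tame polynomials, constructed analytic families of tame polynomials with conjugate basins, and raised the general problem.

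\begin{problem}[Kiwi and Nie]\label{prob}
Given $f$, describe the polynomials $g$ for which $B(g)$ is analytically conjugate to $B(f)$.
\end{problem}

In the wild case, previous work rests on coefficient estimates. Salerno and Silverman \cite{SS20} studied the integrality of B\"ottcher coordinates. Fu and Nie \cite{FN23} computed their radii of convergence for many members of two one-parameter families, and Ren \cite{Ren26} obtained finer information on the coefficients. The closest result to ours is \cite[Theorem 1.7]{FN23}: the basins of $z^d-c_1$ and $z^d-c_2$ are not conjugate if $p\mid d$, $|c_1|\le1$, $|c_1^{d-1}-c_2^{d-1}|=|c_2|^{d-1}$, and $|c_2|$ lies in certain intervals. This does not cover, for example, parameters close to each other.

We will show that for a large class of wild polynomials, of any degree and with good or bad reduction, the answer to Problem \ref{prob} is the affine conjugacy class of $f$. Our method is to follow the graph of $h$ to the boundary of a wild disk and reduce it there. If the reduced graph lies on an algebraic curve, the contraction caused by inseparability makes $h$ itself algebraic. If it does not, then $h$ produces so many symmetries of a generic residue disk that this disk becomes a formal group.

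The hypothesis and the resulting exception are the following two conditions.

\begin{cond}\label{condA}
$D$ is a closed disk with radius in $|\Cp^\times|$ which is periodic under $f$, of period $m$, and $|(f^{\circ m})'(z)|<1$ for all $z\in D$.
\end{cond}

We call such a $D$ a \textbf{wild disk}. In an affine coordinate in which $D=\OO$, the condition says that the reduction of $f^{\circ m}$ is inseparable. Thus the reduction is $S(z^q)$, where $q>1$ is a power of $p$ and $S'\ne0$. We put $e=\deg S$, so that $f^{\circ m}:D\to D$ has degree $qe$. Having a wild disk is an open condition on $f$. For $p\mid d$, examples are $z^d-c$ with $|c|\le1$ and $z^d+cz^{d+1}$ with $|c|<1$.

\begin{cond}\label{condB}
$D=\OO$ is a wild disk with $e=1$, and for all but finitely many periodic points $a\in D$, the return map $t\mapsto f^{\circ n}(a+t)-a$, where $n$ is the period of $a$, is an endomorphism of a formal group law over $\OO$.
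\end{cond}

We then say that $D$ is of \textbf{Lubin--Tate type}, after the model $z^p+pz$ of \cite{LT65}. Let $T_d$ be the Chebyshev polynomial, defined by $T_d(w+w^{-1})=w^d+w^{-d}$. Our main result is the following.

\begin{thm}\label{main}
Let $f,g\in\Cp[z]$ have degree $d\ge2$, let $f$ and $D$ satisfy Condition \ref{condA}, and let $h:B(f)\to B(g)$ be an analytic conjugacy. Then at least one of the following holds.
\begin{enumerate}
\item The map $h$ is affine.
\item Each of $f$ and $g$ is affinely conjugate to $z^d$, $T_d$, or $-T_d$.
\item The disk $D$ satisfies Condition \ref{condB}, and one finite extension of $\Qp$ contains the multipliers of all but finitely many periodic points in $D$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cordeg}
Suppose that $f$ has a wild disk on which the degree of the return map is not a power of $p$, and that $f$ is not affinely conjugate to $z^d$ or $\pm T_d$. Then $B(g)$ is analytically conjugate to $B(f)$ if and only if $g$ is affinely conjugate to $f$.
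\end{cor}

For polynomials with good reduction and bounded critical orbits, the only nontrivial conjugacy class of basins is that of $z^d$.

\begin{thm}\label{bott}
Let $p\mid d$, let $f,g\in\OO[z]$ be monic of degree $d$, and suppose that all critical points of $f$ lie in $\OO$. Then $B(f)$ and $B(g)$ are analytically conjugate if and only if either $f$ and $g$ are affinely conjugate, or both $\phi_f$ and $\phi_g$ have coefficients in $\OO$.
\end{thm}

In the unicritical family we obtain a complete answer, which contains \cite[Theorem 1.7]{FN23}.

\begin{thm}\label{uni}
Let $p\mid d$, $c_1\in\OO$, and $c_2\in\Cp$. The basins of $z^d-c_1$ and $z^d-c_2$ are analytically conjugate if and only if either $c_1^{d-1}=c_2^{d-1}$, or $d=p$ and $c_1,c_2\in p\Zp$.
\end{thm}

\begin{rem}
Neither exception in Theorem \ref{main} can be removed. Case (2) occurs with $h=z+z^{-1}$, and case (3) occurs by Theorem \ref{uni}. We do not solve Problem \ref{prob} for polynomials of Lubin--Tate type outside the setting of Theorem \ref{bott}.
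\end{rem}

Inseparability is also essential, even when $p\mid d$.

\begin{thm}\label{flex}
Let $f\in\OO[z]$ be monic of degree $d\ge2$ with separable reduction, and let $N$ be the number of its critical points in $\OO$, counted with multiplicity. There are pairwise distinct polynomials $g_t\in\OO[z]$, $t\in\mathfrak m^N$, with $g_0=f$ and $\deg(g_t-f)\le d-2$, whose basins are all analytically conjugate.
\end{thm}

An affine conjugacy class contains at most $d-1$ of the $g_t$. Suppose now that $f\in\OO[z]$ is monic, has a critical point in $\OO$, and is not conjugate to $z^d$ or $\pm T_d$, and that $d$ is not a power of $p$. By Corollary \ref{cordeg} and Theorem \ref{flex}, \emph{$f$ is determined by its basin if and only if its reduction is inseparable}.

\begin{rem}
Over $\mathbb C$, conjugacies defined on a neighborhood of part of the Julia set have global extensions, by theorems of Buff and Epstein \cite{BE07} and Inou \cite{Ino11}. Here $h$ is not assumed to be defined at any Julia point. Case (3) echoes Lubin's prediction \cite{Lub94} that commuting $p$-adic series come from formal groups (see \cite{Deb26} for recent progress), and Lemma \ref{log} is a nonautonomous version of his logarithm. We also borrow Dwork's generic disks, the tower of trivializations of a formal group familiar from Igusa curves, and ultrafilter limits, whose use in dynamics is reviewed in \cite{GY26}.
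\end{rem}

Section \ref{sec2} collects the tools. Theorem \ref{main} is proved in Section \ref{sec3}, Theorems \ref{bott} and \ref{uni} in Section \ref{sec4}, and Theorem \ref{flex} in Section \ref{sec5}.

\section{Some preliminary lemmas}\label{sec2}

We normalize $|p|=1/p$. A bar denotes reduction, a series is \textbf{integral} if its coefficients have absolute value at most $1$, and $\|u\|$ is the supremum of the absolute values of the coefficients of $u$. Let $\WW\subset\OO$ be the ring of Witt vectors of $k$. We write Taylor expansions as
\[
u_a(t)=u(a+t)-u(a)=\sum_{i\ge1}u^{[i]}(a)t^i.
\]
For $r>0$, let $|\cdot|_r$ be the Gauss norm of radius $r$, and let $\xi_r$ be the corresponding point of the Berkovich line. Let $E_r$ be the completion of $\Cp(z)$ for $|\cdot|_r$, and let $L_r\subset E_r$ be the ring of Laurent series converging on the circle $|z|=r$. A function analytic near $\xi_r$ defines an element $u\in E_r$, and $|u^{[i]}|_r\le r^{-i}|u|_r$.

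We use the standard facts that the Berkovich basin is open and connected, that nonconstant analytic maps are open, and that injective ones preserve the hyperbolic metric; see \cite{BR10} and \cite[Section 2]{KN22}.

\begin{lem}\label{norm}
In the situation of Theorem \ref{main}, after replacing $f,g$ by their $m$-th iterates and changing affine coordinates, the following hold.
\begin{enumerate}
\item $D=\OO$, $f,g\in\OO[z]$, $\deg\bar f=\deg\bar g$, and $\|f'\|=\|g'\|<1$.
\item $|h(z)|=|z|$ and $|h'(z)|=1$ on $B(f)$, and $h(\xi_r)=\xi_r$ for all $r>1$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $m=1$ and $D=\OO$. Then $f\in\OO[z]$, $\|f'\|<1$, and $f(\xi_r)=\xi_{|f|_r}$ with $|f|_r\ge r^p$ for $r>1$. So these $\xi_r$ lie in the basin.

Near $\infty$, $h$ is a Laurent series whose derivative has no zeros, so it is meromorphic at $\infty$. It is injective and sends escaping orbits to escaping orbits, so it has a simple pole. After rescaling $g$, we have $h=z+O(1)$. Now $h$ is an isomorphism between the Berkovich basins which preserves the hyperbolic metric and fixes $\xi_r$ for large $r$. It therefore preserves the order and the diameters of points. In particular $|h(z)-h(w)|=|z-w|$ and $|h'|=1$.

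The points $h(\xi_r)$, $r>1$, correspond to nested closed disks $D_r$ of radius $r$. Since $g(D_r)\supsetneq D_r$, each $D_r$ contains a fixed point of $g$. One of the finitely many fixed points thus lies in every $D_r$, and we translate it to $0$. This gives (2). The conjugacy equation and its derivative give $|g|_r=|f|_r$ and $|g'|_r=|f'|_r$ for all $r>1$, whence (1).
\end{proof}

Until the end of Section \ref{sec3}, except in Lemma \ref{alg}, we keep this normalization and write
\[
d=\deg f,\qquad \delta=\deg\bar f=qe,\qquad \kappa=\|f'\|.
\]
If $\delta<d$, let $R$ be the least absolute value of a zero of $f$ outside $\OO$. If $\delta=d$, let $R=p$. For $1<r<R$, the term of degree $\delta$ strictly dominates in $|f|_r$.

\begin{lem}\label{orth}
Let $1<r<R$ with $r\in|\Cp^\times|$. For $u,u_0,\dots,u_{\delta-1}\in E_{r^\delta}$, we have
\[
\Bigl|\sum_{i<\delta}z^i\,(u_i\circ f)\Bigr|_r=\max_{i<\delta}r^i|u_i|_{r^\delta}
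\qquad\text{and}\qquad
\dist(u,L_{r^\delta})\le\dist(u\circ f,L_r).
\]
\end{lem}

\begin{proof}
The residue field of $E_r$ is $k(\zeta)$, where $\zeta$ is the residue of $z/c$ and $|c|=r$. The isometry $u\mapsto u\circ f$ maps the residue field of $E_{r^\delta}$ onto $k(\zeta^\delta)$. Since $1,\zeta,\dots,\zeta^{\delta-1}$ are linearly independent over $k(\zeta^\delta)$, the equality follows.

Each monomial $z^{i+\delta j}$, with $0\le i<\delta$ and $j\in\mathbb Z$, is approximated by a multiple of $z^if^j$ with relative error bounded by a constant less than $1$. By successive approximation, every $l\in L_r$ has the form $\sum_{i<\delta} z^i(l_i\circ f)$ with $l_i\in L_{r^\delta}$. Then $|u\circ f-l|_r\ge|u-l_0|_{r^\delta}$.
\end{proof}

\begin{lem}\label{RH}
Let $Y$ be a smooth projective curve over an algebraically closed field, let $\eta:Y\to Y$ have separable degree $e\ge2$, and let $\Sigma$ be a nonempty finite set with $\eta^{-1}(\Sigma)=\Sigma$. Then $\eta$ permutes $\Sigma$, $Y$ has genus $0$, and $\#\Sigma\le2$.
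\end{lem}

\begin{proof}
The map $\eta:\Sigma\to\Sigma$ is onto, hence bijective, so each point of $\Sigma$ is totally ramified. The Riemann--Hurwitz formula for the separable part of $\eta$ gives $2g_Y-2\ge e(2g_Y-2)+(e-1)\#\Sigma$, that is, $2g_Y-2+\#\Sigma\le0$.
\end{proof}

\begin{lem}\label{alg}
Let $f,g\in\Cp[z]$ have degree $d\ge2$. Let $h\in\Cp((1/z))$ have a simple pole and satisfy $h\circ f=g\circ h$. If $h$ is algebraic over $\Cp(z)$, then (1) or (2) of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
The substitution $u\mapsto u\circ f$ defines a self-map $\eta$ of degree $d$ of the curve with function field $\Cp(z,h)$. Apply Lemma \ref{RH} to the set $\Sigma$ of poles of $z$ or $h$. We get a coordinate $w$ in which the place given by $\Cp((1/z))$ is $w=\infty$. This point is fixed by $\eta$ and is a simple pole of $z$ and $h$. If $\Sigma=\{\infty\}$, then $h$ is affine.

Otherwise we may assume $\Sigma=\{0,\infty\}$ and $\eta=w^d$. Write $z=\Pi(w)$, so that $f(\Pi(w))=\Pi(w^d)$. If $\Pi$ has no pole at $0$, then $f$ is conjugate to $z^d$. Suppose that it has a pole of order $j\ge1$ there, and let $\psi\in\Cp((1/z))$ be the inverse of $\Pi$ at $\infty$. The series $\chi=\psi\circ\Pi\in\Cp((w))$ satisfies $\chi(w^d)=\chi(w)^d$, which forces $\chi=\omega w^{-j}$ with $\omega^{d-1}=1$. Thus $\Pi(w)=\Pi(\omega w^{-j})$. Comparing degrees gives $j=1$, so $\Pi$ is an affine function of $w+\omega/w$, and $f$ is conjugate to $\pm T_d$. The same argument applies to $g$.
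\end{proof}

Let $\Omega$ be a complete algebraically closed valued extension of $\Cp$, and let $a\in\Omega$ with $|a|\le1$. Since $f$ is integral,
\begin{equation}\label{contract}
|f_a|_\rho\le\rho\max(\kappa,\rho)\qquad(0<\rho<1),
\end{equation}
and the same holds for $g$. We call $a$ \textbf{regular} if $|f'|=\kappa$ and $|f^{[q]}|=1$ along its forward orbit. This means that the orbit avoids finitely many residue classes, all belonging to $k$. In particular, $a$ is regular if $\bar a\notin k$.

\begin{lem}\label{log}
For regular $a$, the polynomials $\ell_{a,j}=(f^{\circ j})_a/(f^{\circ j})'(a)$ converge in each norm $|\cdot|_\rho$, $\rho<1$, uniformly in $a$. Their limit $\ell_a=t+O(t^2)$ has the following properties.
\begin{enumerate}
\item $\ell_{f(a)}\circ f_a=f'(a)\ell_a$.
\item For $|s|<1$, we have $|\ell_a'(s)|=1$ and $\ell_a(s+t)=\ell_a(s)+\ell_a'(s)\ell_{a+s}(t)$.
\item As $\rho\to1$, we have $|\ell_a|_\rho\asymp|\log\rho|^{-1/n_f}$, where $n_f=\log q/\log(1/\kappa)$.
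\end{enumerate}
\end{lem}

\begin{proof}
Put $a_j=f^{\circ j}(a)$. Then
\[
\frac{\ell_{a,j+1}}{\ell_{a,j}}=1+\sum_{i\ge2}\frac{f^{[i]}(a_j)}{f'(a_j)}\bigl((f^{\circ j})_a\bigr)^{i-1},
\]
and by \eqref{contract} the sum has norm at most $\kappa^{-1}\max(\kappa,\rho)^j$. This proves the convergence, together with a bound $\rho\le|\ell_a|_\rho\le C(\rho)$ independent of $a$. Parts (1) and (2) are limits of the corresponding identities for $\ell_{a,j}$.

Since $\|f^{[i]}\|<1$ for $0<i<q$, there is $\rho_0<1$ such that $|f_a|_\rho=\rho^q$ for all regular $a$ and $\rho_0\le\rho<1$. Given such a $\rho$, choose $j$ with $\rho_0^q\le\rho^{q^j}<\rho_0$. By (1), $|\ell_a|_\rho=\kappa^{-j}|\ell_{a_j}|_{\rho^{q^j}}\asymp q^{j/n_f}$, which is (3).
\end{proof}

For regular $a$, define a formal group law over $\Omega$ by
\[
F_a(s,t)=\ell_a^{-1}(\ell_a(s)+\ell_a(t)).
\]
We say that $f$ has an \textbf{integral group law} if $F_a$ is integral for some $a$ with $\bar a\notin k$.

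We recall the classification of one-dimensional formal groups in characteristic $p$ \cite{Haz78}. For each $n\ge1$, there is a formal group $G_n$ over $\mathbb F_p$ with $[p](t)=t^{p^n}$. Every formal group of height $n$ over a separably closed field is isomorphic to $G_n$. The endomorphisms of $G_n$ over any domain containing $k$ have coefficients in $\mathbb F_{p^n}$, and they form the maximal order of a central division algebra of dimension $n^2$ over $\Qp$.

\begin{lem}\label{height}
Suppose that $f$ has an integral group law.
\begin{enumerate}
\item For every regular $a$, the law $F_a$ is integral, and $\bar F_a$ has finite height $n_f$.
\item If $a\in\OO$ is regular and periodic of period $j$, then $(f^{\circ j})_a\in\End(F_a)$, and the multiplier of $a$ has degree at most $n_f$ over $\Qp$.
\item All but finitely many periodic points in $\OO$ are regular.
\end{enumerate}
\end{lem}

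\begin{proof}
Each coefficient of $F_a$ is a limit, uniform in $a$, of rational functions $Q(a)$ whose denominators are powers of the $(f^{\circ j})'$. For these, $|Q(a)|\le|Q|_1$ if $a$ is regular, with equality if $\bar a\notin k$. So every $F_a$ is integral.

A nonzero integral endomorphism $\tau$ of $F_a$ satisfies $\ell_a\circ\tau=\tau'(0)\ell_a$ with $\tau'(0)\ne0$. By Lemma \ref{log}(3), $\log|\tau|_\rho\asymp\log\rho$. Hence $|\tau|_\rho\ge\rho^N$ for some $N$ and all $\rho$ near $1$, and one of the first $N$ coefficients of $\tau$ is a unit. Thus $\End(F_a)$ embeds in $\End(\bar F_a)$. Taking $\tau=[p]$, we see that $\bar F_a$ has finite height $n$ and that $|\ell_a|_{\rho^{p^n}}=p^{-1}|\ell_a|_\rho$ for $\rho$ near $1$. Comparison with Lemma \ref{log}(3) gives $n=n_f$.

Part (2) now follows from Lemma \ref{log}(1), since elements of $\End(G_n)$ have degree at most $n$ over $\Qp$. By \eqref{contract}, each residue class contains at most one periodic point, which gives (3).
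\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}

We begin by defining the boundary value of the graph of $h$. Fix a nonprincipal ultrafilter $\mathcal U$ on the positive integers; ``almost all $n$'' will refer to $\mathcal U$. Let $r_n>1$ tend to $1$. Unless stated otherwise, $r_n=R^{1/\delta^n}$. On bounded sequences $(u_n)\in\prod_nE_{r_n}$, consider the multiplicative seminorm $\lim_{\mathcal U}|u_n|_{r_n}$. The quotient by its kernel is a valued field. Let $\Omega$ be the completion of an algebraic closure of this field. A function $u$ with $|u|_{r_n}$ bounded defines an element $[u]\in\Omega$. Put
\[
a=[z],\qquad b=[h],\qquad H(t)=\sum_{i\ge1}\bigl[h^{[i]}\bigr]t^i.
\]
By Lemma \ref{norm}, $|a-c|=|b-c|=1$ for all $c\in\OO$, so $\bar a,\bar b\notin k$. Moreover, $H$ is integral and $|H'(0)|=1$. Superscripts will distinguish the objects attached to $f$ and $g$.

\begin{prop}\label{inter}
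For any choice of $(r_n)$, we have $\ell^g_b\circ H=H'(0)\,\ell^f_a$. The integers $q$ and $e$ are the same for $f$ and $g$.
\end{prop}

\begin{proof}
The series $H_j=\sum_{i\ge1}[h^{[i]}\circ f^{\circ j}]t^i$ is integral, and $|H_j'(0)|=1$. Expanding $h\circ f^{\circ j}=g^{\circ j}\circ h$ gives
\[
H_j\circ(f^{\circ j})_a=(g^{\circ j})_b\circ H.
\]
For $j=1$, the orders of the reductions of the two sides give the second assertion. Dividing each side by its linear coefficient gives
\[
\frac{\ell^g_{b,j}\circ H}{H'(0)}=\ell^f_{a,j}\cdot(1+\varepsilon_j),\qquad|\varepsilon_j|_\rho\le|(f^{\circ j})_a|_\rho\quad(\rho<1).
\]
Now let $j\to\infty$ and use \eqref{contract}.
\end{proof}

The proof splits according to whether $\bar a$ and $\bar b$ are algebraically dependent over $k$. The next two propositions treat the dependent case.

\begin{prop}\label{good}
If $\delta=d$ and $\bar a,\bar b$ are algebraically dependent, then $h$ is algebraic over $\Cp(z)$.
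\end{prop}

\begin{proof}
Here $B(f)=\{|z|>1\}$ and $h\in\OO((1/z))$. On this ring, $|[u]|=\lim_{r\to1}|u|_r=\|u\|$. Choose $P\in\OO[z,y]$ with $|P(a,b)|<1$ whose leading coefficient $P_M(z)$ in $y$ has norm $1$, where $M=\deg_yP$. Let $N=\deg_zP$. Then $P(a,y)=P_M(a)\prod_i(y-x_i)$ with $|x_i|\le1$, and we may assume $|b-x_1|<1$. Consider
\[
Q_j(z,y)=\operatorname{Res}_x\bigl(P(z,x),\,y-g^{\circ j}(x)\bigr)\in\OO[z,y].
\]
It has bidegree at most $(Nd^j,M)$, and $Q_j(a,y)=P_M(a)^{d^j}\prod_i(y-g^{\circ j}(x_i))$. So $\|Q_j\|=1$, and by \eqref{contract},
\[
\|Q_j(z,g^{\circ j}\circ h)\|\le|g^{\circ j}(b)-g^{\circ j}(x_1)|\longrightarrow0.
\]
The leading coefficient of $f^{\circ j}$ is a unit, so we can write
\[
Q_j(z,y)=\sum_{i<d^j}z^i\,Q_{j,i}(f^{\circ j}(z),y),
\]
where the $Q_{j,i}\in\OO[z,y]$ have bidegree at most $(N,M)$ and at least one has norm $1$. Substitute $y=g^{\circ j}\circ h=h\circ f^{\circ j}$. Lemma \ref{orth}, applied to $f^{\circ j}$ with $r\to1$, gives $\max_i\|Q_{j,i}(z,h)\|\to0$.

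All norms on the finite-dimensional space of polynomials of bidegree at most $(N,M)$ are equivalent. Hence the seminorm $Q\mapsto\|Q(z,h)\|$ is not a norm, and $Q(z,h)=0$ for some $Q\ne0$.
\end{proof}

\begin{prop}\label{bad}
If $\delta<d$ and $\bar a,\bar b$ are algebraically dependent, then $h$ is affine.
\end{prop}

\begin{proof}
Put $\Delta_n=\dist(h,L_{r_n})$, computed in $E_{r_n}$.

\emph{Step 1: $\lim_{\mathcal U}\Delta_n<1$.} For $Q\in\OO[z,y]$, define
\[
\deg\bar Q(\bar a,\bar b)=\lim_{\mathcal U}\frac{\log|Q(z,h)|_{r_n}}{\log r_n}\in[-\infty,\infty).
\]
The right side is $-\infty$ when $\bar Q(\bar a,\bar b)=0$, so $\deg$ is well defined on $k[\bar a,\bar b]$. It is the usual degree on $k[\bar a]$. The elements of degree $-\infty$ form a prime ideal which meets $k[\bar a]$ trivially, and this ideal is zero because $\bar b$ is algebraic over $k(\bar a)$. Thus $-\deg$ defines a place of $k(\bar a,\bar b)$ above $\bar a=\infty$.

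Let $\iota$ be its ramification index. Some $x\in k(\bar a,\bar b)$ satisfies $\deg(x^\iota-\bar a)<1$. Lifting $x$, we find $n$ and $X\in E_{r_n}$ with $|X^\iota-z|_{r_n}<|z|_{r_n}$. Then $\zeta$ is an $\iota$-th power in the residue field $k(\zeta)$ of $E_{r_n}$, so $\iota=1$. Consequently, $\bar b$ has an expansion in $k((1/\bar a))$ and is separable over $k(\bar a)$.

Lift this expansion to $y_0\in z\WW[[1/z]]$, and lift the irreducible relation between $\bar a$ and $\bar b$ to $P\in\WW[z,y]$. By considering truncations of $y_0$, we see that for every $N$ we have $|h-y_0|_{r_n}\le r_n^{-N}$ for almost all $n$. By separability, there is $N_0$ with $|\partial_yP(z,h)|_{r_n}\ge r_n^{-N_0}$ for almost all $n$. Now
\[
P(z,y_0)-P(z,h)=(y_0-h)\bigl(\partial_yP(z,h)+(y_0-h)u\bigr),\qquad|u|_r\le r^{\deg P}.
\]
Taking $N>N_0+\deg P$, we obtain for almost all $n$
\[
|h-y_0|_{r_n}\le r_n^{N_0}\max\bigl(|P(z,y_0)|_{r_n},|P(z,h)|_{r_n}\bigr).
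\]
The right side has limit less than $1$, since $P(z,y_0)\in p\WW((1/z))$ and $|P(a,b)|<1$. As $y_0\in L_{r_n}$, Step 1 follows.

\emph{Step 2: $\Delta_j=0$ for some $j\ge1$.} If $\Delta_n<1$, then Lemma \ref{orth} and the Taylor expansion of $g$ at $h$ give
\[
\Delta_{n-1}\le\dist(g\circ h,L_{r_n})\le r_n^d\max(\kappa,\Delta_n)\Delta_n.
\]
Choose $\vartheta\in[\kappa,1)$ with $\Delta_n\le\vartheta$ for infinitely many $n$, and then $j\ge1$ with $r_j^d\vartheta<1$. For these $n>j$, descending induction gives $\Delta_j\le(r_j^d\vartheta)^{n-j}$. So $\Delta_j=0$.

\emph{Step 3: $h$ is affine.} By Step 2, $h$ is equal in $E_{r_j}$ to a function $l$ which is analytic on the whole circle $C=\{|z|=r_j\}$. The set $C\cap B(f)$ is an increasing union of connected affinoids, each obtained by removing finitely many open disks from $C$. By the identity principle, $h=l$ on $C\cap B(f)$.

The map $f^{\circ j}$ sends $C$ onto the circle $|z|=R$, which contains a zero of $f$. So some $x\in C$ has a bounded orbit. Let $V\subset C$ be the open disk with center $x$ and radius $r_j$. Then $f^{\circ n}(V)$ is the open disk with center $f^{\circ n}(x)$ and radius $|f^{\circ n}|_{r_j}$. For large $n$, it is an arbitrarily large disk about $0$.

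For $w\in f^{\circ n}(V)$, take the mean of $g^{\circ n}(l(z))$ over the solutions $z\in V$ of $f^{\circ n}(z)=w$, counted with multiplicity. This is a normalized trace under a finite map, so it is analytic in $w$. It equals $h(w)$ when $w\in B(f)$. Hence the expansion of $h$ at $\infty$ has no negative powers of $z$, and $h$ is affine.
\end{proof}

We turn to the independent case, where the formal group appears.

\begin{prop}\label{group}
If $\bar a,\bar b$ are algebraically independent, then $f$ and $g$ have integral group laws.
\end{prop}

\begin{proof}
The two maps play symmetric roles, so we treat $f$. Write $\ell=\ell^f_a$. All extensions below are complete and algebraically closed. A \textbf{symmetry} is an integral series $\tau$ over an extension of $\Omega$ such that $|\tau(0)|<1$, $|\tau'(0)|=1$, and
\[
\ell\circ\tau=\mu\ell+\nu
\]
for some constants $\mu=\mu(\tau)$ and $\nu$. The symmetries over a given field form a group of isometries of the open unit disk, and $\mu$ is a homomorphism with $|\mu|=1$.

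\emph{Step 1: for every $s$ with $|s|<1$ in an extension $\Omega'$ of $\Omega$, there is a symmetry $\tau_s$, over an extension of $\Omega'$, with $\tau_s(0)=s$.} Both $(a,b)$ and $(a+s,b)$ have algebraically independent residues, so both induce the Gauss norm on $\Cp[z,y]$. Any two valued extensions of a valued field embed in a common one. Hence there are an extension $\Omega''$ of $\Omega'$ and an isometric $\Cp$-embedding $\sigma:\Omega\to\Omega''$ with $\sigma(a)=a+s$ and $\sigma(b)=b$. Applying $\sigma$ to Proposition \ref{inter}, we get
\[
\ell^g_b\circ H^\sigma=\sigma(H'(0))\,\ell^f_{a+s}.
\]
By Lemma \ref{log}(2), $\tau_s=s+(H^\sigma)^{-1}\circ H$ is a symmetry.

\emph{Step 2: $\mu(\tau)\in\Omega$ for every symmetry $\tau$.} First suppose $\tau(0)=0$, so that $\nu=0$ and $\mu=\tau'(0)$. Then $\tau$ permutes the zeros $t_0=0,t_1,t_2,\dots$ of $\ell$. These are simple and lie in $\Omega$, and $\prod_{i\ge1}|t_i|=0$ because $\ell$ is unbounded. Weierstrass division gives
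\[
\tau=P_N+Q_N\prod_{i=0}^N(t-t_i),
\]
with $Q_N$ integral and $\deg P_N\le N$. By Lagrange interpolation, $P_N\in\Omega[t]$. Since $|\mu-P_N'(0)|\le\prod_{i=1}^N|t_i|\to0$, we get $\mu\in\Omega$.

In general, we may assume $\mu\ne1$. Then $\tau$ preserves the set $\{\ell=\nu/(1-\mu)\}$, which is nonempty since $\ell$ is unbounded. This set has finitely many points in each disk $|t|\le\rho<1$, and $\tau$ preserves that disk if $\rho\ge|\tau(0)|$. So some iterate $\tau^{\circ N}$ has a fixed point $s$. The first case, applied to $\tau_s^{-1}\circ\tau^{\circ N}\circ\tau_s$, gives $\mu^N\in\Omega$, and hence $\mu\in\Omega$.

\emph{Step 3: $F_a$ is integral.} Let $T(s,\mu;t)=s+\sum_{i\ge1}T_i(s,\mu)t^i$ be the formal solution of
\[
\ell(T)=\ell(s)+\mu\ell(t).
\]
Since $\ell'$ has no zeros, $T_i$ is a polynomial in $\mu$ whose coefficients are power series over $\Omega$ converging for $|s|<1$. Every symmetry $\tau$ equals $T(\tau(0),\mu(\tau);\cdot)$.

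Fix $\rho<1$, and let $s$ be a generic point of radius $\rho$, so that $|u(s)|=|u|_\rho$ for all $u\in\Omega[t]$. Put $\mu=\mu(\tau_s)$. By Step 2, $T_i(\cdot,\mu)$ has coefficients in $\Omega$, so
\[
|T_i(0,\mu)|\le|T_i(\cdot,\mu)|_\rho=|T_i(s,\mu)|\le1.
\]
Thus $T(0,\mu;\cdot)$ is a symmetry, and so is $\tau_s\circ T(0,\mu;\cdot)^{-1}=T(s,1;\cdot)$. This gives $|T_i(\cdot,1)|_\rho\le1$ for all $i$. Letting $\rho\to1$, we conclude that the two-variable series $F_a=T(\cdot,1;\cdot)$ is integral.
\end{proof}

It remains to exclude the independent case when $e\ge2$. We first determine the reduction of $f$. The element $z\in E_1$ is regular, and if $F_z$ is integral, then $\bar F_z$ is a formal group over $k(z)$.

\begin{prop}\label{charp}
Suppose that $f$ has an integral group law and that $e\ge2$. Then $p\nmid e$, and there is $\psi\in k((1/z))$ with a simple pole such that:
\begin{enumerate}
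\item the compositional inverse of $\psi$ is a rational function;
\item $\psi\circ\bar f=\psi^\delta$;
\item $t\mapsto\psi(z+t)/\psi(z)$ is an isomorphism from $\bar F_z$ to the multiplicative formal group.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{log}(2) also holds for $a=z$ and a formal variable $s$, with the same proof. So Lemma \ref{log} gives a homomorphism and an isomorphism
\begin{equation}\label{maps}
\bar f_z:\bar F_z\to\bar F_{\bar f(z)},\qquad\bar F_z(s,\cdot)-s:\bar F_z\to\bar F_{z+s},
\end{equation}
over $k(z)$ and $k(z)[[s]]$ respectively. By Lemma \ref{height}, there is an isomorphism $\theta=\sum\theta_it^i$ from $G=G_{n_f}$ to $\bar F_z$ over a separable closure of $k(z)$. Let $M_j=k(z)(\theta_1,\dots,\theta_j)$ and $M=\bigcup_jM_j$. A Galois automorphism $\gamma$ acts by $\theta^\gamma=\theta\circ\chi_\gamma$ with $\chi_\gamma\in\Aut(G)$. Hence each $M_j$ is Galois over $k(z)$, and $\chi$ embeds $\Gamma=\Gal(M/k(z))$ in $\Aut(G)$.

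\emph{Step 1: $M$ is a rational function field.} Extend $z\mapsto\bar f(z)$ to a $k$-endomorphism $\varphi$ of the separable closure. By \eqref{maps},
\begin{equation}\label{frob}
\bar f_z\circ\theta=\theta^\varphi\circ\alpha
\end{equation}
for some $\alpha\in\End(G)$. Since $\bar f_z(t)=S(z^q+t^q)-S(z^q)$, we have $\alpha(t)=\beta(t^q)$ with $\beta\in k[[t]]$ and $\beta'(0)\ne0$. Comparing coefficients in \eqref{frob} up to $t^{qj}$ gives $\varphi(M_j)\subset M_j$.

So the curve with function field $M_j$ has a self-map above $\bar f$. This map has separable degree $e$, and the set of poles of $z$ is totally invariant. By Lemma \ref{RH}, the curve has genus $0$. Thus $\Gal(M_j/k(z))$ embeds in $\mathrm{PGL}_2(k)$, which has no element of order $p^2$.

For large $j$, $\chi$ maps $\Gal(M/M_j)$ into the torsion-free pro-$p$ group $1+p^2\End(G)$. An element $\gamma\in\Gal(M/M_j)$ then has $p$-power order on every $M_i$. Hence $\gamma^p=1$, and so $\gamma=1$. Therefore $M=M_j=k(w)$.

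Write $z=\Pi(w)$, choosing $w$ so that $\Pi(\infty)=\infty$, and put $\eta(w)=\varphi(w)$. The group $\Gamma$ is transitive on the poles of $\Pi$, so after changing the extension $\varphi$, we may assume $\eta(\infty)=\infty$. By Lemma \ref{RH}, $\eta$ is then a polynomial. Write $\eta(w)=S_1(w^q)$, where $\deg S_1=e$.

\emph{Step 2: $G$ acts on the $w$-line.} Write $\theta=\theta(w,t)$. As $\Pi'\ne0$, there is a unique series $A(w,t)=w+\sum_{i\ge1}A_i(w)t^i$ over $k(w)$ with
\[
\Pi(A(w,t))=\Pi(w)+\theta(w,t),
\]
and $A_1\ne0$. We claim that
\begin{equation}\label{action}
\eta(A(w,t))=A(\eta(w),\alpha(t)),\qquad A(A(w,s),t)=A(w,G(s,t)).
\end{equation}
The constant terms agree, so it suffices to check these identities after applying $\Pi$. The first one then becomes \eqref{frob}. The second one becomes
\[
\theta(A(w,s),t)=\bar F_z(\theta(w,s),\theta(w,t))-\theta(w,s).
\]
By \eqref{maps}, both sides are, as series in $t$, isomorphisms $G\to\bar F_{z+\theta(w,s)}$ over $M[[s]]$. They differ by an automorphism of $G$, which has coefficients in $k$. They agree at $s=0$, so they are equal.

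\emph{Step 3: each $A_i$ is a polynomial of degree at most $1$.} Let a star denote raising the coefficients in $k$ to the $q$-th power. The first identity in \eqref{action} is equivalent to
\[
S_1(A^*(w,t))=A(S_1(w),\beta(t)).
\]
If the assertion holds for all indices less than $i$, then the coefficient of $t^i$ shows that
\[
\beta'(0)^iA_i(S_1(w))-S_1'(w)A_i^*(w)
\]
is a polynomial of degree at most $e$. If $A_i$ has $N$ finite poles, counted with multiplicity, then the first term has $eN$ and the second has at most $N$. So $N=0$. If $A_i$ had degree $j\ge2$, the first term would have degree $ej$, which exceeds both $e-1+j$ and $e$. This is impossible.

\emph{Step 4: conclusion.} We now have $A=\mu(t)w+\nu(t)$ with $\mu,\nu\in k[[t]]$. By \eqref{action},
\[
\mu(G(s,t))=\mu(s)\mu(t),\qquad\nu(G(s,t))=\mu(t)\nu(s)+\nu(t).
\]
If $\mu=1$, then $\nu$ is an isomorphism from $G$ to the additive group, contrary to finite height. So $\mu\ne1$, and the commutativity of $G$ shows that $\nu$ is a constant multiple of $\mu-1$. After translating $w$, we have $A=\mu(t)w$, and $\mu$ is an isomorphism from $G$ to the multiplicative group. Then $\eta(\mu(t)w)=\mu(\alpha(t))\eta(w)$, so $\eta$ is a monomial. After scaling $w$, we have $\eta=w^\delta$. Its separable degree is $e$, so $p\nmid e$.

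View $\gamma\in\Gamma$ as a M\"obius map in $w$. Applying $\Pi$ to both sides shows that $A(\gamma(w),t)=\gamma(A(w,\chi_\gamma(t)))$. If $\gamma$ fixes $\infty$, the coefficients of $w$ give $\mu=\mu\circ\chi_\gamma$, so $\gamma=1$. Hence $\Pi$ has a simple pole at $\infty$. Let $\psi\in k((1/z))$ be its inverse. Then (1) and (2) hold, and (3) follows from $\psi(z+t)/\psi(z)=\mu(\theta^{-1}(t))$.
\end{proof}

\begin{prop}\label{dep}
If $f$ and $g$ have integral group laws and $e\ge2$, then $\bar a,\bar b$ are algebraically dependent.
\end{prop}

\begin{proof}
Lift the series given by Proposition \ref{charp} to $\psi_f,\psi_g\in z\WW[[1/z]]$, and put $U=(\psi_g\circ h)/\psi_f$. This function is analytic on $B(f)$, and $|U|=1$ there. Each of $f$ and $g$ differs from a polynomial of degree $\delta$ in $\WW[z]$ by a polynomial of norm less than $1$. So Proposition \ref{charp}(2) gives $\epsilon\in[|p|,1)$ and $r_*\in(1,R)$ with
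\[
|U\circ f-U^\delta|_r\le\epsilon\qquad(1<r\le r_*).
\]
The image of the Berkovich basin under $U$ is a point or a connected open subset of the line contained in the closed unit disk. So it lies in the residue class of a root of unity $c\in\WW$ of order prime to $p$. The last inequality gives $c^\delta=c$. Replacing $\psi_g$ by $\psi_g/c$, we may assume $U=1+V$ with $|V|_r<1$ for all $r>1$. Then
\begin{equation}\label{Veq}
|V\circ f-eV^q|_r\le\max(\epsilon,|V|_r^{2q})\qquad(1<r\le r_*).
\end{equation}

We first show that for \emph{every} sequence $s_n>1$ tending to $1$,
\begin{equation}\label{flat}
\lim_{\mathcal U}\bigl|V^{[i]}\bigr|_{s_n}<1\qquad(i\ge1).
\end{equation}
In this paragraph, form $\Omega$, $a$, $b$, and $H$ from $(s_n)$. The maps $u\mapsto[u]$ and $u\mapsto[u\circ h]$ on $\WW((1/z))$ induce two embeddings of $k((1/z))$ in the residue field of $\Omega$. Through them, Proposition \ref{charp}(3) gives isomorphisms $\Psi_f$ and $\Psi_g$ from $\bar F^f_a$ and $\bar F^g_b$ to the multiplicative group. By Proposition \ref{inter}, $\Psi_g\circ\bar H=\Psi_f^\lambda$ for some $\lambda\in\Zp^\times$. In other words,
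\[
\sum_{i\ge0}\overline{[U^{[i]}/U]}\;t^i=\Psi_f^{\lambda-1}.
\]
Suppose $\lambda\ne1$, and write $\lambda-1=ic'$ with $i$ a power of $p$ and $c'\in\Zp^\times$. The coefficient of $t^i$ gives
\[
\lim_{\mathcal U}\bigl|U^{[i]}/U-c'(\psi_f'/\psi_f)^i\bigr|_{s_n}<1.
\]
But the first term has norm at most $|V|_{s_n}s_n^{-i}<s_n^{-i}$, and the second has norm $s_n^{-i}$, so the limit is $1$. Hence $\lambda=1$, which gives \eqref{flat}.

Next we show that $|V|_s\le\epsilon$ for $1<s\le r_*$. Suppose $|V|_s>\epsilon$, and put $r=s^{1/\delta}$. Since $|V\circ f|_r=|V|_s$ and $|e|=1$, inequality \eqref{Veq} forces
\begin{equation}\label{lead}
|V\circ f-eV^q|_r<|V|_r^q=|V|_s.
\end{equation}
In particular $|V|_r>|V|_s$. The function $\rho\mapsto|V|_\rho$ is continuous and piecewise monomial. So after changing $s$, we may assume that $s\notin|\Cp^\times|$, that $|V|_s>\epsilon$, and that the dominant monomial of $V$ in $E_s$ has degree $N\ne0$.

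Put $s_n=s^{1/\delta^n}$. By \eqref{lead} and induction, $|V|_{s_n}=|V|_s^{1/q^n}$, and the dominant monomial of $V$ in $E_{s_n}$ has degree $Ne^n$. Let $i$ be the largest power of $p$ dividing $N$. As $p\nmid e$, the integer $\binom{Ne^n}{i}$ is prime to $p$. Hence $|V^{[i]}|_{s_n}=s_n^{-i}|V|_{s_n}\to1$, contradicting \eqref{flat}.

Returning to the original sequence $(r_n)$, we find that $[\psi_f]$ and $[\psi_g\circ h]$ have the same residue. By Proposition \ref{charp}(1), both $\bar a$ and $\bar b$ are rational functions of this residue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\bar a,\bar b$ are algebraically dependent, then $h$ is algebraic by Propositions \ref{good} and \ref{bad}. Lemma \ref{alg}, applied to the original $f$ and $g$, gives (1) or (2).

If they are independent, then the normalized $f$ and $g$ have integral group laws by Proposition \ref{group}, and $e=1$ by Proposition \ref{dep}. Lemma \ref{height} now gives (3), because $\Qp$ has only finitely many extensions of degree at most $n_f$.
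\end{proof}

\section{Proofs of Theorems \ref{bott} and \ref{uni}}\label{sec4}

In this section $p\mid d$. If $f\in\OO[z]$ is monic of degree $d$ with all critical points in $\OO$, then $\OO$ is a wild disk and $\kappa=|d|$. If $g\in\OO[z]$ is also monic, then any analytic conjugacy $B(f)\to B(g)$ is an automorphism of $\{|z|>1\}$, so it is already normalized as in Lemma \ref{norm}. It preserves critical points, so those of $g$ lie in $\OO$ as well. The proof of Theorem \ref{main} shows that either (1) or (2) holds, or else $d=q$ and both maps have integral group laws.

\begin{prop}\label{intphi}
If such an $f$ has an integral group law, then $\phi=\phi_f$ is integral.
\end{prop}

\begin{proof}
Put $x=1/z$. The coefficients of
\[
\lambda_j(t)=\frac{\ell_{z,j}(zt)}{z}=\frac{f^{\circ j}(z+zt)-f^{\circ j}(z)}{z\,(f^{\circ j})'(z)}
\]
are rational functions without poles in $|x|<1$. The closure in $E_1$ of the ring of such functions embeds isometrically in the ring of bounded power series in $x$. Thus we may regard $\ell_z(zt)/z$ as an element of $\Cp[[x,t]]$, and $F_z(zs,zt)/z\in\OO[[x,s,t]]$.

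Let $\Phi=\phi(z+zt)/\phi(z)$. Since $f^{\circ j}=\phi^{d^j}\cdot(1+O(x^{d^j}))$, we have
\[
\lambda_j\equiv\frac{\phi}{z\phi'}\cdot\frac{\Phi^{d^j}-1}{d^j}\pmod{x^{d^j}}.
\]
As $d^j\to0$ in $\Cp$, the limit $\ell_z(zt)/z$ equals $(\phi/z\phi')\log\Phi$. Therefore
\[
\phi\bigl(z+F_z(zs,zt)\bigr)=\phi(z+zs)\,\phi(z+zt)/\phi(z).
\]
Write $\phi=z\Theta(x)$ and $\phi^{-1}=z\Xi(x)$, and put $u=(1+s)^{-1}$ and $v=(1+t)^{-1}$. The last identity becomes
\[
uv\Bigl(1+\frac{F_z(zs,zt)}{z}\Bigr)=Y\,\Xi\Bigl(\frac{uvx}{Y}\Bigr),\qquad Y=\frac{\Theta(ux)\Theta(vx)}{\Theta(x)}.
\]
The left side lies in $\OO[[x,u-1,v-1]]$, and the right side lies in $\Cp[u,v][[x]]$. So both lie in $\OO[u,v][[x]]$. Setting $u=v=0$, we get $1/\Theta\in1+x\OO[[x]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bott}]
If $\phi_f$ and $\phi_g$ are integral, they are automorphisms of $\{|z|>1\}$, and $\phi_g^{-1}\circ\phi_f$ is an analytic conjugacy. Conversely, suppose that there is a conjugacy which is not affine. In case (2) of Theorem \ref{main}, $\phi_f^{-1}$ and $\phi_g^{-1}$ have the form $z+c+c'/z$ with $c,c'\in\OO$, so their inverses are integral. Otherwise Proposition \ref{intphi} applies to both maps.
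\end{proof}

\begin{proof}[Proof of Theorem \ref{uni}]
The two maps are affinely conjugate exactly when $c_1^{d-1}=c_2^{d-1}$. Suppose that they are not, but that their basins are conjugate. Then the critical point of $z^d-c_2$ does not escape, so $c_2\in\OO$. Since $\pm T_d$ is unicritical only for $d=2$, case (2) of Theorem \ref{main} gives $d=p=2$ and $\{c_1,c_2\}=\{0,2\}$.

In the remaining case, $d=q$, and both maps have integral group laws with $n_f=n_g=1$. Let $c$ be a nonzero element of $\{c_1,c_2\}$. A fixed point $\beta$ of $z^q-c$ with $|\beta|=1$ is regular. By Lemma \ref{height}, its multiplier $q\beta^{q-1}$ lies in $\Qp$, so
\[
c/\beta=\beta^{q-1}-1\in\Qp^\times.
\]
Thus the ratio of any two such fixed points lies in $\Zp^\times$. Their residues are distinct, so there are at most $p-1$ of them. But there are $q$ of them if $|c|=1$, and $q-1$ if $|c|<1$. Hence $q=p$ and $|c|<1$. Take $\beta$ with $\bar\beta=1$. Then $\beta^{p-1}\in1+p\Zp$, so $\beta\in\Zp$ by Hensel's lemma, and $c=\beta^p-\beta\in p\Zp$.

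Conversely, let $d=p$ and $c\in p\Zp$ (compare \cite[Theorem 4]{SS20}). The inverse B\"ottcher coordinate of $z^p-c$ is $zA(z^{-p})$, where $A=1+\sum a_nx^n$ satisfies $A(x)^p=A(x^p)+cx$. If the truncation $A_0$ of $A$ below degree $n$ lies in $\Zp[x]$, then $pa_n$ is the coefficient of $x^n$ in $A_0(x^p)+cx-A_0(x)^p\in p\Zp[x]$. So $A$ is integral by induction, and Theorem \ref{bott} applies.
\end{proof}

\section{Proof of Theorem \ref{flex}}\label{sec5}

When the reduction is separable, the conjugacy equation can be solved by a contraction. Note that $N=\deg\bar f'$. Let $X_j=z^{-j}\OO[[1/z]]$, and let $Y$ be the module of polynomials over $\OO$ of degree at most $d-2$. For $h=z+u$ and $g=f+v$ with $(u,v)\in X_1\oplus Y$, the equation $h\circ f=g\circ h$ reads $\Lambda(u,v)+Q(u,v)=0$, where
\[
\Lambda(u,v)=f'u-u\circ f+v,\qquad Q(u,v)=\sum_{i\ge2}f^{[i]}u^i+\sum_{i\ge1}v^{[i]}u^i.
\]
Both maps take values in $X_{2-d}=X_1\oplus Y$.

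\begin{prop}\label{lin}
The restriction $\Lambda_0:X_{N+1}\oplus Y\to X_1\oplus Y$ of $\Lambda$ is a bijective isometry for $\|\cdot\|$.
\end{prop}

\begin{proof}
Let $P$ be the sum of the terms of $f'$ of degree at most $N$. Its leading coefficient is a unit, and $\|f'-P\|<1$. For $j>N$, the map $u\mapsto Pu-u\circ f$ sends $z^{-j}$ to a unit multiple of $z^{N-j}$ plus lower powers of $z$. It is therefore a bijective isometry $X_{N+1}\to X_1$. So $\Lambda_0$ differs from a bijective isometry by an operator of norm less than $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
For $t\in\mathfrak m^N$, put $u_t=\sum_{i=1}^Nt_iz^{-i}$ and $\epsilon=\|u_t\|<1$. On the closed ball of radius $\epsilon$, the map $Q$ is $\epsilon$-Lipschitz, and $Q(0,0)=0$. By Proposition \ref{lin},
\[
(u,v)\longmapsto-\Lambda_0^{-1}\bigl(\Lambda(u_t,0)+Q(u_t+u,v)\bigr)
\]
is a contraction of the closed ball of radius $\epsilon$ in $X_{N+1}\oplus Y$. Let $(u,v)$ be its fixed point, and put $g_t=f+v$ and $h_t=z+u_t+u$. Then $h_t$ is an automorphism of $\{|z|>1\}$ which conjugates $f$ to $g_t$. By the uniqueness of B\"ottcher coordinates, $h_t=\phi_{g_t}^{-1}\circ\phi_f$. So $g_t$ determines $h_t$, and hence $t$.
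\end{proof}

\end{document}
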